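\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{problem}[proposition]{Problem}
\DeclareMathOperator{\gn}{gn}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\def\Z{\mathbb{Z}}
\def\mc{\mathcal}
\def\T{\mathsf{T}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Graph Guessing Games, Entanglement and the Reversal of Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear network code can be run backwards by transposing it. Riis, and later Baber, Christofides, Dang, Riis and Vaughan, asked what remains of this symmetry for arbitrary codes and guessing strategies.

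We show that the symmetry holds exactly once the participants share entanglement. Every acyclic multiple unicast network has the same optimal entanglement-assisted success probability as its reverse, for every alphabet, block length and choice of rates. The same holds for the guessing game on any digraph, provided that both ends of each edge may use the entanglement. Both statements follow from one identity between a game and its transpose.

Our other main result concerns the ordinary guessing game, where only the guessers are entangled. If the best classical strategy wins with probability $P$, then no entangled strategy wins with probability more than $\sqrt P$, however many players there are and however large their state is. Entanglement does help in this game, and can take the guessing number beyond the Shannon bound.
\end{abstract}

\section{Introduction}

Three players sit in a circle with coins on their foreheads. Each sees only the coin of the player to the left, and all three must name their own coin at the same moment. By repeating what they see they succeed with probability $1/4$, twice as often as by guessing blindly. Nothing changes if they all look to the right instead. The guessing games of Riis \cite{Riis07} replace the circle by an arbitrary digraph $G$ and the coins by $s$-sided dice, and measure the best strategy by the guessing number $\gn(G)$. Is it still true that nothing changes when every edge is turned around?

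The question comes from network coding, where it asks whether a network carries information equally well in both directions. For linear codes it does, because a matrix and its transpose have the same rank \cite{KEHM,RiisRev,RPV}. For non-linear codes there are networks that are solvable in one direction only \cite{RiisRev,DZ}. These examples concern exact solvability over particular alphabets. Riis \cite{RiisEntropy} asked whether the two directions can differ polynomially in performance. Baber, Christofides, Dang, Riis and Vaughan \cite{BCDRV} asked whether the asymptotic guessing number can change under reversal, and left this as their first open problem.

We show that an arbitrary strategy does have a transpose, and that the transpose is a quantum strategy. Suppose that the participants share an entangled state before the game begins, while the dice, the links and the guesses all remain classical. We prove the following.

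\begin{itemize}
\item \emph{Reversal becomes an exact symmetry.} An acyclic network and its reverse have the same optimal success probability, and so the same capacity region (Theorem \ref{Thm:Networks}). The links may be wires or arbitrary linear deterministic channels. A digraph and its reverse have the same guessing number over every alphabet, provided that each die is read out by an announcer who also holds a share of the state (Theorem \ref{Thm:Announcers}).

\item \emph{Entangled guessers gain at most a square root.} If only the guessers are entangled, then their winning probability is at most the square root of the classical one (Theorem \ref{Thm:Sqrt}).

\item \emph{The guessers alone can beat the Shannon bound.} So the linear program that bounds all classical strategies in \cite{BCDRV} fails for entangled ones (Theorem \ref{Thm:Shannon}).
\end{itemize}

To apply the first result we need a digraph that is classically irreversible, and we construct one that can be checked by hand. Its powers show that the classical guessing number is far from reversible, and that entangling only the guessers does not repair this (Theorem \ref{Thm:Powers}). The announcers are therefore necessary for the symmetry.

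Several earlier ideas are close to ours. Harrow and Shor \cite{HS} relate the capacities of a unitary gate and its inverse by running protocols backwards. Leung, Oppenheim and Winter \cite{LOW} study network coding with prior entanglement. Kobayashi, Le Gall, Nishimura and R\"otteler \cite{KLNR} simulate a non-linear code coherently, and remove the unwanted registers by sending Fourier measurement outcomes backwards along the edges. For a classical strategy, our construction is their phase correction, used to carry messages. What we add is an exact identity for all entangled strategies. It holds even when the success probability is exponentially small, which is the regime of guessing games. The square root bound is in the spirit of the Barnum--Knill bound \cite{BK} and the quantum Finner inequality \cite{Renou}, but allows any multipartite state. For comparison, entanglement does not help in the game ``guess your neighbour's input'' \cite{GYNI}, while it does increase the capacity of some noisy classical networks \cite{YJ,MP}.

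Section \ref{Sec:Def} sets up a class of games containing both guessing games and network coding, and Section \ref{Sec:Asym} defines the entangled guessing numbers. Section \ref{Sec:Lower} constructs the transpose of a strategy, and Section \ref{Sec:Upper} gives upper bounds. The main results are collected in Section \ref{Sec:Main}, and Section \ref{Sec:Open} lists what we could not settle.

\section{Definitions}\label{Sec:Def}

Our digraphs have no loops. We write $\Gamma^-(v)$ for the in-neighbourhood of $v$, and $\Rev(G)$ for $G$ with all its edges reversed. In the \emph{guessing game} $(G,s)$ each vertex $v$ receives an independent uniform value $x_v\in\Z_s$, its \emph{die}. It must guess $x_v$ from the dice in $\Gamma^-(v)$, and the players win if all guesses are right. If $G$ has $n$ vertices and the best strategy wins with probability $P$, then $\gn(G,s)=n+\log_sP$. As $s\to\infty$ these numbers converge to their supremum $\gn(G)$ \cite{BCDRV}.

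The \emph{Shannon bound} $\Sh(G)$ is the maximum of $h(V(G))$ over monotone submodular set functions $h$ with $0\le h(S)\le|S|$ and $h(\Gamma^-(v)\cup\{v\})=h(\Gamma^-(v))$ for all $v$. Taking $h$ to be the entropy of a random winning configuration shows that $\gn(G)\le\Sh(G)$.

A \emph{linear game} is given by a $q\times p$ matrix $M$ over $\Z_s$, in which each row and each column is owned by one of $m$ players. A player may own any number of each, including none. For a vector indexed by the rows or by the columns, a subscript $i$ denotes the part owned by player $i$. A vector $x\in\Z_s^p$ is drawn uniformly, player $i$ is shown $(Mx)_i$, and the players win if each of them outputs $x_i$. Only the rules are linear; the strategies are arbitrary. We write $\Lambda(M)$ for the largest number of vectors $x$ on which a deterministic strategy wins. The \emph{transposed game} $M^\T$ has the same players with the same ownership, so that rows and columns exchange roles.

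In an \emph{entangled strategy}, player $i$ has a finite-dimensional Hilbert space. For each possible view $a$ the player has a projective measurement $(E_i(b\mid a))_b$, whose outcome $b$ is the guess. Put
\[
\Pi_x=\bigotimes_{i=1}^m E_i\bigl(x_i\mid (Mx)_i\bigr),\qquad N=\sum_{x\in\Z_s^p}\Pi_x .
\]
If the players share the unit vector $\psi$, they win with probability $s^{-p}\langle\psi,N\psi\rangle$. We call $N$ the \emph{operator of the strategy}, and define $\Lambda^*(M)$ to be the supremum of $\|N\|$ over all entangled strategies. Mixed states and general measurements add nothing, by convexity and Naimark's theorem.

Deterministic strategies are those in which every space has dimension one. If $\psi$ is a product vector, then the players are simply randomising independently. Hence
\begin{equation}\label{Eq:Product}
\langle\psi,N\psi\rangle\le\Lambda(M)\qquad\text{for every product unit vector }\psi.
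\end{equation}

An \emph{acyclic network} over $\Z_s$ has nodes $1,\dots,m$ that act in turn. Node $i$ receives a vector $\sum_{j<i}M_{ij}x_j$ and then transmits a vector $x_i$, where the $M_{ij}$ are fixed matrices. In a wired network these matrices copy one symbol along each edge. There is also a list of \emph{sessions}. Each has a uniformly random message of a given length, which is handed to its source node and must be output by its sink node. The \emph{reverse network} $\Rev(\mc N)$ has the nodes in the opposite order, uses the matrices $M_{ij}^\T$, and exchanges each source with its sink. For a wired network this just turns the edges around. Using a network $t$ times replaces $M_{ij}$ by $M_{ij}\otimes I_t$.

In an \emph{entanglement-assisted code}, the nodes share a state that does not depend on the messages. Each node finds its transmission and its outputs by measuring its share, with a measurement that depends on what it has received and on the messages it holds. The code \emph{succeeds} if all sinks are right.

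We attach a linear game to a network $\mc N$, with the nodes as players. There is a column for each transmitted symbol, owned by the transmitter, and a row for each received symbol, owned by the receiver. Each message symbol has a column owned by its sink and a row owned by its source. If there are $k$ message symbols in all, the matrix is $M_{\mc N}=(M_{ij})\oplus I_k$.

\begin{lemma}\label{Lem:Network}
The game of $\Rev(\mc N)$ is the transpose of the game of $\mc N$. Entanglement-assisted codes for $\mc N$ are the same as entangled strategies for $M_{\mc N}$, and the code with operator $N$ and state $\psi$ succeeds with probability $s^{-k}\langle\psi,N\psi\rangle$.
\end{lemma}

\begin{proof}
The first statement and the identification of codes with strategies are immediate from the definitions. A vector $x$ lists all transmissions and all messages. Give these messages to the sources and let the nodes measure in order. The probability that every node transmits what $x$ prescribes and every sink is right is $\langle\psi,\Pi_x\psi\rangle$. Now sum over the transmissions and average over the $s^k$ choices of messages.
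\end{proof}

\section{The entangled guessing numbers}\label{Sec:Asym}

The guessing game $(G,s)$ is a linear game. Its matrix $M_G$ has a column for each vertex, owned by that vertex. It has a row for each edge $uv$, owned by $v$, whose only non-zero entry is a $1$ in column $u$. Thus $\gn(G,s)=\log_s\Lambda(M_G)$, and we define
\[
\gn_e(G,s)=\log_s\Lambda^*(M_G).
\]

This game has a player at the head of every edge and nobody at the tail. To restore the balance, give each die an \emph{announcer}. The announcer of $u$ sees $x_u$ and nothing else, and sends one symbol along each edge $uv$. The guesser of $v$ hears these symbols instead of seeing the dice. This is the wired network $\mc A(G)$ that has a session from $v^+$ to $v^-$ for each vertex $v$, and an edge $u^+v^-$ for each edge $uv$. We define
\[
\gn_a(G,s)=\log_s\Lambda^*(M_{\mc A(G)}).
\]
By Lemma \ref{Lem:Network}, the best probability that all guesses are right is $s^{\gn_a(G,s)-n}$.

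Classically the announcers make no difference, since they can do no better than repeat what they see. They may also do this when entangled, so
\begin{equation}\label{Eq:Order}
\gn(G,s)\le\gn_e(G,s)\le\gn_a(G,s).
\end{equation}
Neither game uses the arithmetic of $\Z_s$. We can therefore treat a symbol from an alphabet of size $s^t$ as $t$ digits, and play independently on each. This gives
\begin{equation}\label{Eq:Digits}
\gn_e(G,s^t)\ge\gn_e(G,s),\qquad \gn_a(G,s^t)\ge\gn_a(G,s).
\end{equation}
As in the classical case, the asymptotic values are $\gn_e(G)=\sup_s\gn_e(G,s)$ and $\gn_a(G)=\sup_s\gn_a(G,s)$.

\section{Lower bounds using the transposed game}\label{Sec:Lower}

Suppose that $p=q$ and that the players use a linear strategy $F$ over a field. They win on the kernel of $I-FM$. In the transposed game the strategy $F^\T$ wins on the kernel of $I-F^\T M^\T$, which has the same size. The next theorem extends this to all strategies.

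\begin{theorem}\label{Thm:Duality}
For every linear game, $\Lambda^*(M)=\Lambda^*(M^\T)$. More precisely, from any entangled strategy for $M^\T$ with operator $N'$ one can construct an entangled strategy for $M$ whose operator $N$ satisfies $\|N\|\ge\|N'\|$.
\end{theorem}

\begin{proof}
The second statement implies the first by symmetry. Let player $i$ own $p_i$ columns and $q_i$ rows of $M$. In the given strategy for $M^\T$ this player has a space $K_i$ and projections $F_i(z\mid y)$, where $y\in\Z_s^{p_i}$ is the view and $z\in\Z_s^{q_i}$ is the guess. For full vectors $y\in\Z_s^p$ and $z\in\Z_s^q$ write $F(z\mid y)=\bigotimes_iF_i(z_i\mid y_i)$, so that
\[
N'=\sum_{z\in\Z_s^q}F(z\mid M^\T z).
\]

In the new strategy player $i$ has the space $\ell^2(\Z_s^{p_i})\otimes K_i$. Let $\zeta=e^{2\pi \mathrm{i}/s}$. For $a\in\Z_s^{q_i}$ and $b\in\Z_s^{p_i}$ put
\[
T_i(a,b)=\sum_{y,z}\zeta^{\,z\cdot a-y\cdot b}\;\proj{y}\otimes F_i(z\mid y).
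\]
The projections in this sum are mutually orthogonal and add up to the identity. So $T_i$ is a unitary representation of $\Z_s^{q_i}\times\Z_s^{p_i}$. Let $u_i$ be the uniform unit vector in $\ell^2(\Z_s^{p_i})$, let $Q_i=\proj{u_i}\otimes I$, and define
\[
E_i(b\mid a)=T_i(a,b)^*\,Q_i\,T_i(a,b).
\]
As $b$ varies, the operators $T_i(0,b)^*Q_iT_i(0,b)$ form the measurement of the first factor in the Fourier basis. The operators $E_i(b\mid a)$ are their conjugates by the single unitary $T_i(a,0)$, so they form a projective measurement for each $a$.

Let $Q=\bigotimes_iQ_i=\proj{u}\otimes I$, where $u$ is the uniform unit vector in $\ell^2(\Z_s^p)$. For $x\in\Z_s^p$ let
\[
T(x)=\bigotimes_iT_i\bigl((Mx)_i,x_i\bigr)=\sum_{y,z}\zeta^{\,(M^\T z-y)\cdot x}\;\proj{y}\otimes F(z\mid y).
\]
The operator of the new strategy is $N=\sum_xT(x)^*QT(x)$. Averaging $T(x)$ over $x$ removes every term with $y\ne M^\T z$, and leaves the orthogonal projection
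\[
P=\sum_{z\in\Z_s^q}\proj{M^\T z}\otimes F(z\mid M^\T z).
\]
It satisfies $T(x)P=P$ for all $x$, so $PNP=s^p\,PQP$. Every entry of $u$ has square $s^{-p}$, so $QPQ=s^{-p}\proj{u}\otimes N'$. Finally, any two orthogonal projections satisfy $\|PQP\|=\|QP\|^2=\|QPQ\|$. Therefore
\[
\|N\|\ge\|PNP\|=s^p\|QPQ\|=\|N'\|.\qedhere
\]
\end{proof}

When the given strategy is deterministic, with guessing functions $f_i$, the construction is easy to describe. Each player holds a register containing the view they would have had in the transposed game, and the shared state is the uniform superposition over all winning configurations of that game. On seeing $a$, player $i$ multiplies $|y\rangle$ by the phase $\zeta^{a\cdot f_i(y)}$ and measures the register in the Fourier basis.

\section{Upper bounds using product states}\label{Sec:Upper}

We now bound what entanglement can achieve. The idea is that a product of many operators $\Pi_x$ is still a tensor product over the players. So \eqref{Eq:Product} can be applied repeatedly, and the dimension is paid for only once.

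\begin{theorem}\label{Thm:Sqrt}
Every linear game with $p$ columns satisfies $\Lambda^*(M)^2\le s^p\Lambda(M)$. Equivalently, the entangled winning probability is at most the square root of the classical one. In particular, for a digraph on $n$ vertices,
\[
\gn_e(G,s)\le\frac{n+\gn(G,s)}{2}.
\]
\end{theorem}

\begin{proof}
Fix an entangled strategy whose joint space has dimension $D$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Suppose that $A=\bigotimes_iA_i$ is a product operator. Then $AA^*$ is a non-negative combination of projections onto product vectors, so \eqref{Eq:Product} gives
\[
\sum_x\|\Pi_xA\|_2^2=\tr(NAA^*)\le\Lambda(M)\,\|A\|_2^2 .
\]
Each $\Pi_xA$ is again a product operator. Starting from $A=I$ and repeating $r$ times, we get
\[
\sum_{x^1,\dots,x^r}\|\Pi_{x^r}\cdots\Pi_{x^1}\|_2^2\le\Lambda(M)^rD .
\]
This sum has $s^{pr}$ terms, and $|\tr B|\le\sqrt D\,\|B\|_2$ for every operator $B$. Since $N$ is positive semidefinite, the Cauchy--Schwarz inequality gives
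\[
\|N\|^r\le\tr N^r\le\sqrt D\sum_{x^1,\dots,x^r}\|\Pi_{x^r}\cdots\Pi_{x^1}\|_2\le D\,\bigl(s^p\Lambda(M)\bigr)^{r/2}.
\]
Take $r$-th roots and let $r\to\infty$.
\end{proof}

The two theorems together have a purely classical consequence. Call a strategy \emph{additive} if every guess is a sum in $\Z_s$ of arbitrary functions of single visible dice.

\begin{corollary}
If an additive strategy for $(\Rev(G),s)$ wins with probability $P$, then some classical strategy for $(G,s)$ wins with probability at least $P^2$.
\end{corollary}

\begin{proof}
In the game $M_G^\T$ there is a value $z_{uv}$ for each edge $uv$ of $G$. Player $v$ sees $y_v=\sum_wz_{vw}$ and guesses each $z_{uv}$ by some function $f_{uv}(y_v)$. The winning vectors $z$ correspond bijectively to the solutions of the equations $y_u=\sum_vf_{uv}(y_v)$. These are the winning configurations of an additive strategy on $\Rev(G)$. Hence $s^nP\le\Lambda(M_G^\T)\le\Lambda^*(M_G)\le\sqrt{s^n\Lambda(M_G)}$.
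\end{proof}

Theorem \ref{Thm:Sqrt} does not give the same bound for $\gn_a$, because the announced symbols count among the $p$ columns. Let $\alpha(G)$ be the largest order of an acyclic induced subgraph of $G$. The bound $n-\alpha(G)$ survives with announcers, and it is trivially invariant under reversal. The pentagon shows that $\gn_a$ is not simply this bound.

\begin{proposition}\label{Prop:Pentagon}
Every digraph on $n$ vertices has $\gn_a(G)\le n-\alpha(G)$. The undirected $5$-cycle has $\gn_a(C_5)=5/2$, whereas $n-\alpha(C_5)=3$.
\end{proposition}

\begin{proof}
Fix a strategy. For dice $x$, let $A(\mu\mid x)$ be the projection of the announcers onto the list of announcements $\mu$. Let $E_v(x_v\mid\mu)$ be the projection of $v^-$, which depends only on the announcements that $v^-$ hears. Put
\[
R_v(x)=\sum_\mu A(\mu\mid x)\otimes E_v(x_v\mid\mu).
\]
For a fixed $x$ these are commuting projections, and $N=\sum_x\prod_vR_v(x)$. The projection $R_v$ depends only on $x_v$ and the dice in $\Gamma^-(v)$. It acts only on the spaces of $v^-$ and of $u^+$ for $u\in\Gamma^-(v)$. Its sum over $x_v$ is $I$.

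If $S$ induces an acyclic subgraph, we drop the factors outside $S$ and sum over the dice of $S$ in reverse topological order. This gives $N\le s^{n-|S|}I$.

Now let $G=C_5$, with vertices $1,\dots,5$ in cyclic order. Let $N_{ab}$ be the part of $N$ in which $x_3=a$ and $x_4=b$. With these two dice fixed, put $B_{ab}=\sum_{x_2}R_3$ and $B'_{ab}=\sum_{x_5}R_4$. These operators act on disjoint sets of spaces, and $\sum_aB_{ab}=\sum_bB'_{ab}=sI$. Keeping only the factors $R_1R_3R_4$ and summing over $x_1$ first gives $N_{ab}\le B_{ab}B'_{ab}$. Keeping only $R_2R_5$ and summing over $x_2$ and $x_5$ first gives $N_{ab}\le sI$.

Let $J=J_{ab}$ be the spectral projection of $B_{ab}$ for the eigenvalues above $\sqrt s$, so that $J\le B_{ab}/\sqrt s$. Since $N_{ab}$ is positive semidefinite,
\[
N_{ab}\le2JN_{ab}J+2(I-J)N_{ab}(I-J)\le2sJ+2\sqrt s\,B'_{ab}\le2\sqrt s\,(B_{ab}+B'_{ab}).
\]
Summing over $a$ and $b$ gives $\|N\|\le4s^{5/2}$. By \eqref{Eq:Digits} the factor $4$ can be dropped. The matching lower bound is classical \cite{CM}.
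\end{proof}

\section{Main results}\label{Sec:Main}

We begin with the two reversibility theorems.

\begin{theorem}\label{Thm:Networks}
Let $\mc N$ be an acyclic network. For every entanglement-assisted code on $\mc N$ there is an entanglement-assisted code on $\Rev(\mc N)$, with the same block length and message lengths, that succeeds with at least the same probability. Hence $\mc N$ and $\Rev(\mc N)$ have the same entanglement-assisted capacity region, both for vanishing error and for zero error.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Network} the given code succeeds with probability at most $s^{-k}\|N'\|$, where $N'$ is its operator. Theorem \ref{Thm:Duality} gives a strategy for the transposed game, which is the game of $\Rev(\mc N)$, with $\|N\|\ge\|N'\|$. Let the nodes share a top eigenvector of $N$, and apply Lemma \ref{Lem:Network} again.
\end{proof}

\begin{theorem}\label{Thm:Announcers}
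For every digraph $G$ and every $s\ge2$,
\[
\gn_a(G,s)=\gn_a(\Rev(G),s).
\]
In particular $\gn_a(G,s)\ge\gn(\Rev(G),s)$.
\end{theorem}

\begin{proof}
The reverse of $\mc A(G)$ is $\mc A(\Rev(G))$, with the names $v^+$ and $v^-$ exchanged. Apply Theorem \ref{Thm:Networks} and \eqref{Eq:Order}.
\end{proof}

Thus every failure of classical reversibility is an advantage for entanglement. For example, Dougherty and Zeger \cite{DZ} give a solvable network whose reverse is not solvable over any alphabet. By Theorem \ref{Thm:Networks}, that reverse is solvable with entanglement.

To obtain an asymptotic gap we use a digraph $H$ on $80$ vertices. It has nine classes, and class $v$ is an independent set of $w_v$ vertices. A vertex sees all the other classes, except for those listed as hidden from its class. We write $346$ for the union of classes $3$, $4$ and $6$, and so on.
\[
\begin{array}{l|ccccccccc}
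\text{class }v&1&2&3&4&5&6&7&8&9\\\hline
\text{size }w_v&16&5&16&5&13&13&2&5&5\\
\text{hidden in }H&\emptyset&346&\emptyset&125&6&\emptyset&1234&345&126\\
\text{hidden in }\Rev(H)&479&479&278&278&48&259&\emptyset&\emptyset&\emptyset
\end{array}
\]
Our strategy on $H$ is built from two random sets together with their intersection and union. This is the distribution of Mat\'u\v{s} and Studen\'y \cite{MS} that violates Ingleton's inequality.

\begin{lemma}\label{Lem:Forward}
We have $\gn(H)\ge80-26.61$.
\end{lemma}

\begin{proof}
Let $t$ be a large multiple of $10$, let $s=2^t$, and let $\ell=4.1\,t$. Write $x_v$ for the $w_vt$ bits on the dice of class $v$. Choose four functions
\[
P(x_1,x_2),\qquad Q(x_3,x_4),\qquad L(x_5,x_7,x_9),\qquad U(x_6,x_8),
\]
whose values are subsets of $\{1,\dots,4\ell\}$ of sizes $2\ell$, $2\ell$, $\ell$ and $3\ell$ respectively. All values are chosen uniformly and independently. Call $x$ \emph{good} if $L=P\cap Q$ and $U=P\cup Q$ at $x$.

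Let $\eta=8-3\log_23=3.24511\ldots$. Up to factors $2^{o(\ell)}$, the binomial coefficients $\binom{4\ell}{2\ell}$, $\binom{4\ell}{\ell}$, $\binom{2\ell}{\ell}$ and $\binom{3\ell}{\ell}$ are $2^{4\ell}$, $2^{\eta\ell}$, $2^{2\ell}$ and $2^{(6-\eta)\ell}$. So a fixed $x$ is good with probability
\[
\binom{2\ell}{\ell}^2\binom{4\ell}{2\ell}^{-1}\binom{4\ell}{\ell}^{-2}=2^{-2\eta\ell+o(\ell)} .
\]

The players of class $v$ all guess according to the first value of $x_v$ that passes the following test, and guess arbitrarily if there is none.
\[
\begin{array}{c|l|c||c|l|c}
v&\text{test}&e_v&v&\text{test}&e_v\\\hline
1&P=L\cup(U\setminus Q)&4&2&L\subseteq P&\eta-2\\
3&Q=L\cup(U\setminus P)&4&4&Q\subseteq U&\eta-2\\
5&L=P\cap Q&\eta&8&P\subseteq U&\eta-2\\
6&U=P\cup Q&\eta&9&L\subseteq Q&\eta-2\\
7&L\subseteq U&2\eta-6&&&
\end{array}
\]
The first table shows that each test involves only $x_v$ and dice that class $v$ can see.

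Condition on the four sets at a fixed $x$, and suppose that $x$ is good. The true value of $x_v$ passes its test. A false value replaces exactly one of the four sets by an independent uniform set of the same size. For $v=1,3$ it passes with probability $1/\binom{4\ell}{2\ell}$, and for $v=5,6$ with probability $1/\binom{4\ell}{\ell}$. For $v=7$ it passes with probability $\binom{3\ell}{\ell}/\binom{4\ell}{\ell}$. For the other four classes the probability is $\binom{2\ell}{\ell}/\binom{4\ell}{\ell}=\binom{3\ell}{\ell}/\binom{4\ell}{2\ell}$. In every case this is $2^{-e_v\ell+o(\ell)}$.

The four values of $4.1\,e_v$ are $16.4$, $13.30\ldots$, $5.10\ldots$ and $2.009\ldots$, so $w_v<4.1\,e_v$ for every $v$. By the union bound, with probability $1-o(1)$ no false value passes any test. Hence some choice of the four functions wins with probability at least $2^{-2\eta\ell+o(\ell)}=s^{-8.2\eta+o(1)}$. Finally, $8.2\,\eta<26.61$.
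\end{proof}

For the other direction we use a linear program of Blasiak, Kleinberg and Lubetzky \cite{BKL}. Let $G$ have vertex set $V$ of size $n$, and put $\cl(S)=S\cup\{v:\Gamma^-(v)\subseteq S\}$. Let $b(G)$ be the minimum of $z(\emptyset)$ over all submodular functions $z$ with
\[
z(V)=n,\qquad z(T)-z(S)\le|T\setminus\cl(S)|\quad\text{for all }S\subseteq T\subseteq V .
\]
If $h$ is feasible for the Shannon bound, then $z=h+n-h(V)$ is feasible here. So $\Sh(G)\le n-b(G)$.

\begin{lemma}\label{Lem:Backward}
We have $b(\Rev(H))\ge80/3$.
\end{lemma}

\begin{proof}
Let $z$ be feasible and put $r(S)=z(V\setminus S)+|S|-n$. Then $r$ is monotone and submodular, $r(\emptyset)=0$, and $r(V)=z(\emptyset)$, which we call $k$. Let $B$ be the set hidden from class $v$ in $\Rev(H)$. The class lies in the closure of $V\setminus(B\cup v)$, so $w_v\le r(B\cup v)-r(B)$. With monotonicity and submodularity this gives
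\begin{align*}
w_1&\le k-r(479),&w_3&\le k-r(278),&w_6&\le k-r(259),\\
w_2&\le r(29)-r(9),&w_4&\le r(48)-r(8),&w_5&\le r(458)-r(48),\\
w_7&\le r(7),&w_8&\le r(8),&w_9&\le r(9).
\end{align*}
Moreover,
\[
r(458)\le r(245789)\le r(259)+r(24789)-r(29),\qquad r(24789)\le r(479)+r(278)-r(7).
\]
When we add all of these inequalities, every value of $r$ cancels and we are left with $80\le3k$.
\end{proof}

Since $26.61<80/3$, the digraph $H$ and its reverse have different asymptotic guessing numbers. We can now show that entanglement helps in the ordinary game, without announcers.

\begin{theorem}\label{Thm:Shannon}
There is a digraph $G^\sharp$ with $\gn_e(G^\sharp)>\Sh(G^\sharp)\ge\gn(G^\sharp)$.
\end{theorem}

\begin{proof}
Let $G=\Rev(H)$ have vertex set $V$ and maximum out-degree $d$. Form $G^\sharp$ on the vertex set $V\cup(V\times\{1,\dots,d\})$. Each vertex $(u,i)$ sees only $u$. Each $v\in V$ sees all the vertices $(u,i)$ with $uv\in E(G)$.

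Let $h$ be feasible for the Shannon bound of $G^\sharp$. Adding $(u,i)$ to a set that contains $u$ does not change $h$. So $h(V(G^\sharp))=h(V)$, and the restriction of $h$ to $V$ is feasible for $G$. Hence $\Sh(G^\sharp)\le\Sh(G)\le160/3$, by Lemma \ref{Lem:Backward}.

Now take any strategy with announcers for $(G,s)$, with operator $N$. We play on $G^\sharp$ with dice of $d$ digits in base $s$, using $d$ independent copies of this strategy. Copy $i$ concerns the $i$-th digits of the dice in $V$. Player $(u,i)$ acts as the announcer of $u$ in copy $i$. This player obtains at most $d$ symbols, pads them with zeros, and offers the result as a guess. Player $v\in V$ acts as the guesser of $v$ in every copy, and reads the announcements off the dice of the vertices $(u,i)$.

The operator of this strategy is $N^{\otimes d}$, so $\gn_e(G^\sharp,s^d)\ge\gn_a(G,s)$. By Theorem \ref{Thm:Announcers} and Lemma \ref{Lem:Forward},
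\[
\gn_e(G^\sharp)\ge\gn_a(G)\ge\gn(H)\ge53.39>160/3.\qedhere
\]
\end{proof}

To enlarge the gap we pass to index coding. An \emph{index code} for $G$ is a function of all the dice, called the broadcast, from which every $v$ can recover $x_v$ with the help of the dice in $\Gamma^-(v)$. The \emph{broadcast rate} $\beta(G)$ is the infimum of $T/t$ over index codes with $t$-bit dice and $T$-bit broadcasts. The following relation is well known; see \cite{Riis07,AHLSW}.

\begin{lemma}\label{Lem:Index}
We have $\beta(G)=n-\gn(G)$. Moreover, if a code with $t$-bit dice and a $T$-bit broadcast is correct on a fraction $\delta$ of all inputs, then $T\ge t\,(n-\gn(G))+\log_2\delta$.
\end{lemma}

\begin{proof}
Decoding from the best fixed value of the broadcast is a guessing strategy that wins with probability at least $\delta2^{-T}$. This proves the second statement, and also $\beta(G)\ge n-\gn(G)$. Conversely, let a strategy with $s=2^t$ win on a set of density $P$. With positive probability, $\lceil(1+n\ln s)/P\rceil$ random translates of this set cover $\Z_s^n$. Naming a translate that contains $x$ is an index code. Now let $t\to\infty$.
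\end{proof}

In the \emph{lexicographic product} $G\bullet F$, the vertex $(v,a)$ sees $(u,a')$ if $u\in\Gamma^-(v)$, or if $u=v$ and $a'\in\Gamma^-(a)$. This product commutes with reversal. It is proved in \cite{BKL} that for all digraphs
\begin{equation}\label{Eq:BKL}
b(G)\le\beta(G),\qquad\beta(G\bullet F)\le\beta(G)\beta(F),\qquad b(G\bullet F)\ge b(G)b(F).
\end{equation}

\begin{theorem}\label{Thm:Powers}
Let $G_j$ be the $j$-th lexicographic power of $\Rev(H)$, which has $n=80^j$ vertices. Then
\begin{align*}
n-\gn(G_j)&\ge(80/3)^j,&n-\gn(\Rev(G_j))&\le26.61^j,\\
n-\gn_e(G_j)&\ge\tfrac12(80/3)^j,&n-\gn_e(\Rev(G_j))&\le26.61^j,
\end{align*}
while $n-\gn_a(G_j)=n-\gn_a(\Rev(G_j))\le26.61^j$.
\end{theorem}

\begin{proof}
The first row follows from \eqref{Eq:BKL} and Lemmas \ref{Lem:Forward}, \ref{Lem:Backward} and \ref{Lem:Index}. The second row follows from the first, by Theorem \ref{Thm:Sqrt} and \eqref{Eq:Order}. The last statement is Theorem \ref{Thm:Announcers}.
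\end{proof}

The ratio of $(80/3)^j$ to $26.61^j$ is $n^c$ for a small constant $c>0$. So reversal can change the exponent of the winning probability by a polynomial factor, both classically and with entangled guessers. With entangled announcers it cannot change it at all. The same digraphs give a statement about capacity.

\begin{corollary}
For every $j$ there is a wired acyclic network with unit capacities and $80^j$ sessions in which the classical common rate is at most $(3/80)^j$, even with vanishing error. Every common rate below $26.61^{-j}$ is achievable with zero error, both classically in the reverse network and with entanglement in the network itself.
\end{corollary}

\begin{proof}
Let $\mc I(G)$ be $\mc A(G)$ with two new nodes $\sigma$ and $\tau$, the edge $\sigma\tau$, and all the edges $v^+\sigma$ and $\tau v^-$. Its reverse is $\mc I(\Rev(G))$. Take the network $\mc I(G_j)$.

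In a classical code, the input of $v^-$ is a function of the dice in $\Gamma^-(v)$ and of what crosses $\sigma\tau$. So the upper bound follows from Lemma \ref{Lem:Index} and Theorem \ref{Thm:Powers}. An index code for $\Rev(G_j)$ with $t$-bit dice and a $T$-bit broadcast has $T\ge t$, so it can be run in $T$ uses of the reverse network. Theorem \ref{Thm:Networks} turns it into an entanglement-assisted code for $\mc I(G_j)$.
\end{proof}

\section{Open Problems}\label{Sec:Open}

By Theorems \ref{Thm:Sqrt} and \ref{Thm:Shannon}, the supremum of $(n-\gn(G))/(n-\gn_e(G))$ over all digraphs lies in $(1,2]$. We do not know its value. The proof of Theorem \ref{Thm:Sqrt} also relies on finite dimension, and we do not know whether the bound holds for commuting operator strategies.

Our examples of an entangled advantage come from reversal, so they say nothing about undirected graphs. Proposition \ref{Prop:Pentagon} rules out an advantage on the pentagon, and on every perfect graph, where $\gn(G)=n-\alpha(G)$ \cite{CM}.

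\begin{problem}
Is there an undirected graph with $\gn_a(G)>\gn(G)$?
\end{problem}

We have not determined the guessing numbers of the ten-vertex examples $R^-$ and $R^L$ of \cite{BCDRV}. The reverse of $R^L$ is the digraph $R^S$ of that paper, which has $\gn(R^S)=27/4$. By Theorem \ref{Thm:Announcers}, $\gn(R^L)\le\gn_a(R^S)$. So either $\gn(R^L)=27/4$, or entangled announcers already help on ten vertices.

\end{document}
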